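# Stack Number, Boxicity and Track Number Are NP-Hard on Bounded-Pathwidth Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent metatheorem for Strict NP shows that the stack number, boxicity and track number are fixed-parameter tractable with respect to treedepth. The corresponding questions for treewidth are older and have remained open. We prove that all three problems are NP-hard already on graphs of bounded pathwidth. For every $k\ge3$, deciding whether a graph has a $k$-page book embedding is NP-complete on graphs of pathwidth $k+1$. Both bounds are best possible, and the result answers a question of Dujmović and Wood. For boxicity, we prove the conjecture of Adiga, Chitnis and Saurabh that the problem is NP-hard for bounded treewidth, and the stronger conjecture of Bruhn, Chopin, Joos and Schaudt that it is NP-hard for bounded bandwidth.

## 1 Introduction

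Courcelle's theorem [9] explains why many hard problems become easy on graphs of bounded treewidth: it suffices that solutions can be described by sets of vertices and edges. Layout problems do not fit this description. A book embedding, a track layout or a representation by boxes consists of linear orders. Vertices that are far apart in the graph can be close in such an order and obstruct each other there.

Depian, Ganian, Greilhuber, Gründel and Wietheger recently proved a metatheorem that does handle linear orders, under a more restrictive parameter. It has the following consequence.

**Fact 1** ([11]). *The stack number, queue number, track number and boxicity of a graph $G$ can be computed in time $f(\mathrm{td}(G))\cdot|G|$, where $f$ is computable and $\mathrm{td}$ denotes treedepth.*

Bounded treedepth excludes even long paths, so one would like to have treewidth in its place. For the queue number this is impossible unless P = NP, by a result of Bekos et al. [5]. The other three cases are recorded as open in [11].

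1. **Stack number.** Dujmović and Wood [12] asked whether it can be computed in polynomial time on graphs of bounded treewidth. The parameterized form of the question has been repeated since [10, 14, 15].
2. **Boxicity.** Adiga, Chitnis and Saurabh [1] conjectured that it is NP-hard for bounded treewidth. Bruhn, Chopin, Joos and Schaudt [8] conjectured this even for bounded bandwidth.
3. **Track number.** Bannister et al. [3] showed that finite-state dynamic programming on tree decompositions fails. This does not exclude other algorithms.

### Our Contribution

We settle all three questions.

**Theorem A.** *For every $k\ge3$, deciding whether the stack number is at most $k$ is NP-complete on graphs that become a forest of caterpillars after deleting $k$ vertices. These graphs have pathwidth at most $k+1$ and feedback vertex number at most $k$.*

**Theorem B.** *For every $d\ge3$, deciding whether the boxicity is at most $d$ is NP-complete on graphs of pathwidth at most $2d+16$. For $d=5$, it is NP-complete on graphs of bounded bandwidth.*

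**Theorem C.** *For every $t\ge12$, deciding whether the track number is at most $t$ is NP-complete on graphs of pathwidth at most $2t+2$.*

Unless P = NP, none of these problems has a fixed-parameter algorithm, or even an XP algorithm, with respect to pathwidth and solution value together.

**Barriers for Strengthening the Results.** Theorem A is exact: with fewer pages, smaller pathwidth or a smaller feedback vertex set, the problem is polynomial. Section 7 gives the resulting classification and lists the cases that we leave open.

**Related Work.** Two-page embeddability is NP-complete [19], but fixed-parameter tractable with respect to treewidth [4, 15]. For arbitrarily many pages, algorithms are known for the vertex cover number [6], vertex integrity [10], feedback edge number [15] and treedepth [11]. Boxicity can be approximated within an additive error of one in fixed-parameter time with respect to pathwidth [8]. The closest earlier hardness result is the one for one-queue layouts [5], which are related to three-track layouts [3].

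Our reductions pack paths along a long path. This pattern comes from the hardness proofs for intervalizing colored graphs by Bodlaender and de Fluiter [7] and by Àlvarez, Díaz and Serna [2]. In that problem the constraints are given as colors in the input, whereas we must enforce them in an uncolored graph. Controlling pages through many common neighbors of a few vertices is a standard device in lower bounds, see [12]. The use of $K_{2,\dots,2}$ to occupy coordinates goes back to Roberts [17]. Bruhn et al. [8] supported their conjecture with graphs of bounded bandwidth whose box representations are forced to be complicated, and Section 5.3 is in the same spirit.

## 2 Technical Overview

We reduce from bin packing with numbers in unary. Each item becomes a path whose length is proportional to its size. The bins are consecutive parts of one long path, the *ruler*. A bounded number of further vertices forces three properties:

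1. every item lies alongside the ruler, within one bin;
2. an item advances along the ruler at every step;
3. two items cannot use the same place on the ruler.

The graph contains no edges between the items and the ruler, so its pathwidth is small. They interact only in the layout.

Consider three pages. We add three *anchors*, and suppose for the moment that all edges of the $i$-th anchor lie on page $i$. A vertex has *type* $i$ if it is adjacent to the other two anchors only. Then every edge passing over it lies on page $i$. Give the item $y_0y_1\dots$ and the ruler $r_0r_1\dots$ periodic types. They can be interleaved as follows, with each edge on the page of the vertex it passes over.

| order | $y_0$ | $r_1$ | $y_1$ | $r_2$ | $y_2$ | $r_3$ | $y_3$ |
|---|---|---|---|---|---|---|---|
| type | 3 | 2 | 1 | 3 | 2 | 1 | 3 |

One ruler edge cannot pass over two consecutive item vertices, since their types differ. This gives property 2, and a short crossing argument gives property 3.

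Two difficulties remain. The supposition about pages can fail near the anchors, and an item could avoid the ruler altogether. We show that the supposition holds in one *window* between any two consecutive anchors, and that only boundedly many item vertices lie outside the windows. We then attach to the ends of the ruler a gadget that does not fit inside a window. This stretches the ruler across a whole window. Further rulers, without bins, fill the other windows.

For boxicity, the ruler and the items become two strands of a helix around a ring of five rectangles. To bound the bandwidth, we replace the vertices of large degree by paths that are forced to be monotone in one coordinate. For track layouts, the ruler and the items are parallel spirals on three tracks.

## 3 Preliminaries

Graphs are finite and simple. A vertex is *complete to* a set if it is adjacent to all its members. A forest of caterpillars has pathwidth at most one, and adding a vertex raises the pathwidth by at most one. A graph has *bandwidth* at most $w$ if its vertices can be listed so that adjacent vertices are at most $w$ positions apart.

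**Stack layouts.** A *$k$-page layout* is a circular order of the vertices together with an assignment of the edges to $k$ pages such that no two edges on one page *cross*, that is, have four distinct ends that alternate. The *stack number* is the least such $k$. We use the following fact repeatedly.

**Observation 1.** *If $x_1,\dots,x_r,y_1,\dots,y_r$ occur in this circular order, then the edges $x_iy_i$ cross pairwise and lie on distinct pages.*

**Box representations.** A *$d$-box representation* assigns to each vertex a product of $d$ closed intervals, such that two boxes meet exactly when their vertices are adjacent. The *boxicity* is the least such $d$. Two vertices are *separated* in a coordinate if their intervals there are disjoint. We write $I<J$ if the interval $I$ lies entirely to the left of $J$.

**Track layouts.** A *$t$-track layout* partitions the vertices into $t$ linearly ordered independent sets, the *tracks*, without crossings. Here two edges $uv$ and $xy$ *cross* if $u<x$ on one track and $y<v$ on another. The *track number* is the least such $t$.

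All three decision problems are in NP.

**Bin packing.** An instance consists of positive integers $b_1,\dots,b_n$, $m$ and $B$, written in unary. It asks whether items of sizes $b_1,\dots,b_n$ can be distributed among $m$ bins of capacity $B$. The problem contains 3-Partition and is NP-complete [16]. Given a packing, we order the items of each bin arbitrarily. The *offset* of an item is the total size of the items before it in its bin.

## 4 Stack Layouts

### 4.1 The Construction

Fix $k\ge3$ and set
$$c_0=k\bigl((k+1)^2+1\bigr),\qquad c=k\bigl(2k+(2k+1)c_0\bigr),\qquad K=3c+6 .$$
Let $\langle h\rangle$ be the element of $\{1,2,3\}$ congruent to $h$ modulo 3.

The graph $G$ has $k$ pairwise non-adjacent *anchors* $a_1,\dots,a_k$, indexed modulo $k$. Every other vertex is either a *wall*, adjacent to all anchors, or has a *type* $i\in\{1,\dots,k\}$ and is adjacent to all anchors except $a_i$. The remaining edges form the following caterpillars.

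- **Items.** An item of size $b$ is a path $y_0y_1\dots y_{Kb}$ in which $y_h$ has type $\langle h\rangle$.
- **Rulers.** There are $k$ rulers, each consisting of a path, its *spine*, and twelve leaves. Each end of the spine of ruler $i$ carries six leaves, two of each of the types $i$, $i+1$ and $i+2$ modulo $k$.
- **Spines.** For $i\ge2$, the spine of ruler $i$ consists of $K$ walls. The spine of ruler 1 consists of $K$ walls, then $m$ *bin paths* with one wall between consecutive ones, and then $K$ more walls. A bin path has vertices $r_1,\dots,r_{KB}$, where $r_h$ has type $\langle h+1\rangle$.

Let $s_{j-1}$ and $s_j$ be the two walls adjacent to the $j$-th bin path.

**Lemma 2.** *If a packing exists, then $G$ has a $k$-page layout.*

*Proof.* Use the circular order $a_1$, ruler 1, $a_2$, ruler 2, …, $a_k$, ruler $k$, with each spine in path order. Put the edges at $a_i$ on page $i$, apart from the exceptions below.

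Consider the $j$-th bin path, and write $r_0=s_{j-1}$ and $r_{KB+1}=s_j$. For an item with offset $o$ in this bin, place $y_h$ between $r_{Ko+h}$ and $r_{Ko+h+1}$. If two items share such a gap, the earlier item comes first. Put $r_hr_{h+1}$ on page $\langle h\rangle$ and $y_{h-1}y_h$ on page $\langle h+1\rangle$. Since $3$ divides $K$, each of these edges passes only over vertices whose type equals its page. Those vertices have no edge on that page.

Next let $w$ be an end of a spine, let $w'$ be its neighbor on the spine, and let $a_p$ be the anchor next to this end. The leaves of $w$ have type $p$ and two further types $q,q'$. Moving away from $a_p$, use the order
$$a_p,\quad \ell_1,\ \ell_2\ (\text{type }q),\quad \text{two leaves of type }p,\quad w,\quad \text{two leaves of type }q',\quad w'.$$
Put the edges from $w$ to the first four leaves on page $p$. Put the edges from $w$ to the last two leaves and to $w'$ on page $q'$. Move the edge $a_p\ell_2$ to page $q$. All edges not yet assigned join consecutive vertices and go on page 1.

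Call an edge *short* if it avoids the anchors or is one of the moved edges. The other edges form one star on each page. An edge that crosses a short edge $e$ must start at a vertex that $e$ passes over. By construction, every edge at such a vertex on the page of $e$ shares an end with $e$. So there is no crossing. ∎

### 4.2 Windows

Now fix any $k$-page layout of $G$. The anchors cut the circle into $k$ possibly empty *arcs*, which we order clockwise. An edge with both ends in one arc *covers* the vertices of that arc strictly between its ends.

Call a set of vertices *complete* if every anchor has a neighbor in it. A set is complete exactly when it contains a wall or two vertices of different types. Cut each arc greedily from the left into minimal complete intervals, its *blocks*, followed by an incomplete remainder. The *window* of the arc is the union of all blocks except the first $k$ and the last $k$. It is empty if there are at most $2k$ blocks. A vertex is *regular* if it lies in a window, and any other non-anchor vertex is *irregular*.

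**Lemma 3.** *Let $I$ be an arc with a nonempty window $W$. One can assign a different page to each type so that the following hold.*

1. *An edge that covers $v\in W$ lies on the page of the type of $v$. In particular, no wall in $W$ is covered.*
2. *Every non-anchor neighbor of a vertex in $W$ lies in $I$.*

*Proof.* List the anchors as $p_1,\dots,p_k$, clockwise starting after $I$. Choose an edge $e_i$ from the $i$-th block to $p_i$, and an edge $f_i$ from the $i$-th of the last $k$ blocks to $p_i$.

Let $g$ be $e_i$, $f_i$, or any edge from $W$ to $p_i$. By Observation 1, the edges $e_1,\dots,e_{i-1},g,f_{i+1},\dots,f_k$ use all $k$ pages. So all choices of $g$ lie on the same page, which we call the page of $p_i$. These pages are distinct because $e_1,\dots,e_k$ cross pairwise. The page of type $j$ is the page of $a_j$.

An edge covering $v$ crosses all edges from $v$ to anchors, which proves (1). An edge from $W$ to a non-anchor vertex outside $I$ would cross $e_i$ or $f_i$ for every $i$, leaving it no page. This proves (2). ∎

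Call an item vertex *inner* if it is not an end of its path.

**Lemma 4.** *At most $c$ irregular vertices are walls or inner item vertices.*

*Proof.* A block without its last vertex consists of vertices of one type, and so does a remainder. The irregular vertices of an arc therefore lie in at most $2k+1$ intervals of one type each, apart from at most $2k$ further vertices. It suffices to show that an interval $S$ of one type contains fewer than $c_0$ inner item vertices.

Suppose that $S$ contains $c_0$ of them. For $q=1,\dots,(k+1)^2$, let $z_q$ be the $(qk)$-th in clockwise order, and let $T_q$ consist of its two neighbors on its item. These neighbors have different types and lie outside $S$. The sets $T_q$ are disjoint, because an item vertex has at most one item neighbor of each type. Order the vertices outside $S$ clockwise, starting after $S$.

Suppose that $q<q'$ and that some $t\in T_q$ precedes some $t'\in T_{q'}$. All vertices of $S$ are adjacent to the same $k-1$ anchors. Moreover, $S$ has at least $k-1$ vertices before $z_q$, between $z_q$ and $z_{q'}$, and after $z_{q'}$. We can thus join these anchors to distinct vertices of $S$ so that, together with $z_qt$ and $z_{q'}t'$, the ends in $S$ have the same order as the ends outside $S$. This gives $k+1$ pairwise crossing edges, which is impossible.

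Hence $T_{q'}$ entirely precedes $T_q$ whenever $q<q'$. Split the pairs $T_q$ into $k+1$ groups of $k+1$ consecutive pairs. The groups span disjoint intervals outside $S$, so one of these intervals, $J$, contains no anchor. Each of its $k+1$ pairs has an edge to every anchor and an edge to $S$. List the $k$ anchors and $S$ clockwise starting after $J$, and join the $i$-th pair in $J$ to the $i$-th entry of this list. Again we obtain $k+1$ pairwise crossing edges, a contradiction. ∎

Since $K-1\ge3(c+1)$, any path of $K-1$ walls or inner item vertices contains three consecutive regular vertices.

### 4.3 Recovering a Packing

Say that a path *spans* a window if it lies in the arc of the window, its inner vertices lie in the window, and its two ends lie outside the window on opposite sides.

**Lemma 5.** *Every window is spanned by a path contained in a ruler. The path for one window contains all bin paths and the walls $s_0,\dots,s_m$ as inner vertices.*

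*Proof.* Let $w$ be an end of a spine, with spine neighbor $w'$. We first show that $w$, $w'$ and the six leaves of $w$ cannot all be regular. Otherwise they lie in one window by Lemma 3(2), say with $w<w'$. No leaf lies beyond $w'$, since its edge would cover a wall. The leaves between $w$ and $w'$ are covered by $ww'$ and so have a single type. The leaves before $w$, except the farthest one, are covered by the edge to the farthest one and also have a single type. Thus five leaves use at most two types. But any five of the six leaves use three types.

Now take a ruler and three consecutive regular walls $w_-,w_0,w_+$ on its spine. They lie in one window. The wall $w_0$ lies between the other two, since otherwise an edge would cover a wall. By the previous paragraph, both components of the ruler minus $w_0$ contain an irregular vertex. Within these components, follow shortest paths from $w_-$ and $w_+$ to irregular vertices. By Lemma 3, these paths stay in the arc and do not cover $w_0$. Together with $w_0$ they form a path that spans the window.

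Every vertex of the window lies on this path or is covered by one of its edges. So every wall of the window lies on the path, and different rulers span different windows. There are $k$ rulers and $k$ arcs, which proves the first statement.

It follows that every regular wall lies on the spanning path of its own ruler. Ruler 1 has a regular wall among its first $K$ walls and among its last $K$ walls. As the ruler is a tree, its spanning path contains the whole spine between these two. ∎

**Lemma 6.** *If $G$ has a $k$-page layout, then a packing exists.*

*Proof.* The spanning path of ruler 1 passes through $s_0,\dots,s_m$ and covers none of them. Hence these walls occur in order, possibly reversed, and the $j$-th bin path lies between $s_{j-1}$ and $s_j$.

Let $yy'$ be an item edge with both ends regular. They lie in one window, and some edge $e$ of its spanning path covers $y$. The edge $e$ lies on the page of the type of $y$. It cannot cover $y'$, whose type is different, so it crosses $yy'$. Applying this to both ends gives:

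(∗) *The edge $yy'$ does not lie on the page of the type of either of its ends.*

Also, $yy'$ covers an end $r$ of $e$. The vertex $r$ is regular, so it is an inner vertex of the spanning path and belongs to a spine. It is covered, so it is not a wall. Thus $r$ lies on a bin path. We *charge* $yy'$ to $r$.

No vertex $r$ is charged twice. Two edges charged to $r$ would both lie on the page of its type, so they would be nested. The outer edge would then cover an end of the inner edge, and their common page would be the page of the type of that end. This contradicts (∗).

By Lemma 4, each item has an edge with both ends regular. This edge covers a vertex of some bin path, say the $j$-th, so it lies between $s_{j-1}$ and $s_j$. By Lemma 3, the entire item lies between these two walls. All its $Kb$ edges are therefore charged to the $j$-th bin path, which has $KB$ vertices. Assigning the item to bin $j$ gives a packing. ∎

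The graph $G$ can be built in polynomial time, and deleting the anchors leaves a forest of caterpillars. Lemmas 2 and 6 prove **Theorem A**.

## 5 Boxicity

### 5.1 Schedules

Set $K=5n$. We define a disjoint union of paths $H$ whose vertices are either *walls* or have a *color* in $\mathbb Z_5$.

- The *ruler* is a path through walls $s_0,\dots,s_m$. Between consecutive walls it has a *bin path* $r_1,\dots,r_{KB}$, where $r_h$ has color $h$.
- An *item* of size $b$ is a path $y_1,\dots,y_{Kb-1}$, where $y_h$ has color $h+3$.

Two distinct vertices *conflict* if one of them is a wall or their colors differ by $0$ or $\pm1$. In particular, adjacent vertices conflict. A *schedule* assigns a closed interval to each vertex so that

1. conflicting vertices have intersecting intervals exactly when they are adjacent, and
2. all item intervals lie between the intervals of $s_0$ and $s_m$.

**Lemma 7.** *A schedule exists if and only if a packing exists. In that case there is a schedule in which the intervals of the ruler do not depend on the packing.*

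*Proof.* We identify vertices with their intervals. Given a packing, treat the bins one after another, shifting each by $2(KB+1)$ relative to the previous one. Write $r_0$ and $r_{KB+1}$ for the two walls of a bin, and set $r_h=[2h,2h+2]$. For an item with offset $o$, set
$$y_h=[\,2(Ko+h)+1,\ 2(Ko+h)+3\,].$$
This interval meets two ruler vertices, of colors $h$ and $h+1$, and conflicts with neither. Different items are disjoint. So this is a schedule.

Conversely, take a schedule. The walls are pairwise disjoint. The $j$-th bin path connects $s_{j-1}$ to $s_j$ and avoids the other walls. Hence these two walls are consecutive, and the bin path covers the gap between them. Each item avoids all walls, so it lies in one such gap.

Let $yy'$ be an item edge not incident with an end of its item, and let $i$ and $i+1$ be the colors of $y$ and $y'$. Every interval of the bin path that meets $y\cap y'$ has color $i+3$, the only color that conflicts with neither. Intervals of this color are pairwise disjoint, and the bin path covers the gap. So one of them, $J$, contains $y\cap y'$ in its interior. We charge $yy'$ to $J$.

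The other neighbors of $y$ and $y'$ have colors $i+4$ and $i+2$. Both conflict with $J$, so each of $y$ and $y'$ contains an endpoint of $J$. These endpoints differ, and therefore $J\subseteq y\cup y'$. A second edge charged to $J$ would have the same two colors, and its vertices would meet $y\cup y'$. This is impossible, since they conflict with $y$ and $y'$ and are adjacent to neither.

An item of size $b$ has $Kb-4$ charged edges. The items in one gap thus satisfy $\sum(Kb-4)\le KB$, which gives $\sum b\le B+4n/K<B+1$. ∎

### 5.2 Bounded Pathwidth

When considering $d$-box representations, a *frame* is an induced subgraph consisting of $d-1$ non-adjacent pairs, with all edges between different pairs.

**Lemma 8.** *In a $d$-box representation, every frame has a coordinate, called its free coordinate, such that any two non-adjacent vertices complete to the frame are separated in this coordinate and in no other.*

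*Proof.* If a pair is separated in some coordinate, then all its common neighbors contain the gap in that coordinate. So the $d-1$ pairs are separated in $d-1$ distinct coordinates, and none of these separates two vertices complete to the frame. ∎

For $i\in\mathbb Z_5$, define the rectangles $A_i$ by
$$A_0=[0,3]\times[0,1],\quad A_1=[2,5]\times[0,1],\quad A_2=[4,5]\times[0,3],$$
$$A_3=[0,5]\times[2,3],\quad A_4=[0,1]\times[0,3].$$
Each $D_i=A_i\cap A_{i+1}$ is a unit square, and non-consecutive rectangles are disjoint. The *footprint* of a vertex of color $i$ is $A_i$, and the footprint of a wall is $[0,5]\times[0,3]$. Two footprints meet exactly when their vertices conflict.

*Proof of the first part of Theorem B.* Obtain $G$ from $H$ by adding:

- a vertex $z$ complete to $H$, a vertex $t^-$ adjacent to $s_0$, and a vertex $t^+$ adjacent to $s_m$;
- for each $i\in\mathbb Z_5$, an induced 4-cycle $Q_i$ whose vertices are adjacent to $z$, $t^-$, $t^+$, all walls, and all vertices of colors $i$ and $i+1$;
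- $d-3$ non-adjacent pairs, whose vertices are adjacent to everything outside their own pair.

Deleting the $2d+15$ new vertices other than $t^\pm$ leaves a disjoint union of paths. So the pathwidth is at most $2d+16$.

Suppose that a packing exists. Give each vertex of $H$ its footprint in the first two coordinates and its interval from Lemma 7 in the third. Give $z$ and $t^\pm$ the footprint of a wall. In the third coordinate, let $z$ run from the middle of $s_0$ to the middle of $s_m$, and attach $t^\pm$ at the outer ends of these walls. Represent $Q_i$ by the four sides of $D_i$, extended over the whole range of the third coordinate. Separate each of the $d-3$ pairs in a coordinate of its own, and let all unspecified intervals be large. This represents $G$.

Conversely, take a $d$-box representation of $G$. Each $Q_i$ forms a frame together with the $d-3$ pairs. The non-adjacent vertices $t^-$ and $t^+$ are complete to all five frames, so the frames have the same free coordinate. We consider the intervals in this coordinate.

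Any two conflicting vertices are complete to a common frame, which gives condition 1 of a schedule. The interval of $s_0$ meets both $z$ and $t^-$, which are disjoint, so it contains an endpoint of $z$. The same holds for $s_m$, and the two endpoints differ. Every item vertex meets $z$ and avoids $s_0$ and $s_m$, which gives condition 2. By Lemma 7, a packing exists. ∎

### 5.3 Bounded Bandwidth

Let $d=5$. We define the graph by a geometric model. Coordinates 1 and 2 hold the footprints, and coordinate 5, the *height*, holds the schedule. Coordinates 3 and 4 keep all adjacencies local. We call the interval $[-2N,2N]$ *full*, where $N$ is chosen next.

**The boxes of $H$.** Assign to the vertices of $H$ *indices* in $\{2,\dots,N-2\}$, using each index at most twice, so that the indices of adjacent vertices differ by at most one. List the items first. Then list the ruler folded at its middle, so that $s_0$ and $s_m$ both have index $N-2$. All item indices are then at most $N-5$.

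A vertex of index $j$ gets its footprint in coordinates 1 and 2, and
$$[-j,j]\times[-(N-j),\,N-j]$$
in coordinates 3 and 4. For the heights, take the fixed ruler intervals from Lemma 7 and rescale them to fill $[0,1]$. Then extend $s_0$ down to $-N$ and $s_m$ up to $N+1$. The heights of the item vertices will be subintervals of $(0,1)$.

**The auxiliary boxes.** Let $C_j=[j-3,j+3]\times[N-j-3,N-j+3]$. A *rod of direction $\alpha$* is a sequence of boxes $u_{-N},\dots,u_N$. We use the following thirteen rods, with all unspecified coordinates full.

- For $i\in\mathbb Z_5$ and $\alpha\in\{1,2\}$, let $\gamma$ be coordinate $\alpha$ of the center of $D_i$. The box $u_j$ is $[\gamma+\frac j{4N},\gamma+\frac{j+1}{4N}]$ in coordinate $\alpha$, and $C_{|j|}$ in coordinates 3 and 4.
- For $\alpha\in\{3,4\}$, the box $u_j$ is $[j,j+1]$ in coordinate $\alpha$, and $[N-|j|-3,\,N-|j|+3]$ in the other one of coordinates 3 and 4.
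- For $\alpha=5$, the box $u_j$ has height $[j,j+1]$ and is $C_{|j|}$ in coordinates 3 and 4.

Each item vertex of index $j$ gets a *finger* $f$. This box is full in coordinates 1 and 2, is $C_j$ in coordinates 3 and 4, and has height $[-j+\frac12,\,j+\frac12]$.

A *quadruple* consists of four consecutive boxes of a rod. For each finger $f$ as above, we also count $(f,u_j,u_{j+1},u_{j+2})$ and $(f,u_{-j},u_{-j-1},u_{-j-2})$ as quadruples, using the rod of direction 5.

Each quadruple forms an induced path along its direction $\alpha$, and its boxes have a common interior point in the other four coordinates. Choose a small four-dimensional cube in this common part, at heights above 1 if $\alpha\ne5$. Add eight boxes, namely the facets of the cube times the union of the four intervals in coordinate $\alpha$. They form a frame to which the quadruple is complete, and they lie within the union of the quadruple.

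Let $G$ consist of $H$ and the auxiliary boxes, where an auxiliary box is adjacent to every box it meets. The height of each auxiliary box either contains $(0,1)$ or avoids it. So $G$ does not depend on the heights of the items, and it can be computed in polynomial time. By Lemma 7, $G$ has boxicity at most 5 whenever a packing exists.

**Lemma 9.** *The bandwidth of $G$ is bounded by an absolute constant.*

*Proof.* Give $u_j$ the index $|j|$, except in direction 4, where we give it the index $N-|j|$. A finger inherits the index of its item vertex. A frame inherits the index of any box of its quadruple. Each index is used boundedly often.

Every point $x$ of an auxiliary box of index $j$ satisfies
$$\bigl||x_3|-j\bigr|\le6\qquad\text{and}\qquad\bigl||x_4|-(N-j)\bigr|\le6 .$$
Such a box meets only auxiliary boxes whose index is within 12 of $j$. If it meets a vertex of $H$ of index $j'$, then $j-6\le j'$ and $N-j-6\le N-j'$, so $|j-j'|\le6$. Listing the vertices by index proves the claim. ∎

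**Lemma 10.** *If $G$ has a 5-box representation, then a schedule exists.*

*Proof.* Consecutive quadruples of a rod share a non-adjacent pair. By Lemma 8, all frames of the rod have the same free coordinate, which we call the *axis* of the rod. For the same reason, the frames of the finger quadruples have the axis of the rod of direction 5 as their free coordinate.

On its axis, a quadruple is an induced path of intervals $I_1,I_2,I_3,I_4$. For such a path, $I_1<I_3$ holds if and only if $I_2<I_4$, and in that case also $I_1<I_4$. So every rod is monotone on its axis: up to reflection,
$$u_j<u_{j'}\quad\text{whenever } j'\ge j+2. \tag{1}$$

Rods of different directions have different axes. To see this, let $h=\lfloor N/2\rfloor$. Let $\Omega$ be the box that is $[h-2,h+2]\times[N-h-2,N-h+2]$ in coordinates 3 and 4 and full otherwise. From each rod take the pair $u_{h-1},u_{h+1}$, or $u_{N-h-1},u_{N-h+1}$ in direction 4. In the defining model, these boxes lie within $\Omega$ in their own direction and contain $\Omega$ in the other coordinates. Hence the pairs of two rods of different directions are complete to each other in $G$, and they cannot be separated in the same coordinate.

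Let $v\in V(H)$ have index $j$ and a footprint containing $D_i$. Then $v$ is adjacent to $u_{j}$ and $u_{-j}$ in the two rods of $D_i$ and in the rod of direction 3. It is adjacent to $u_{N-j}$ and $u_{-(N-j)}$ in the rod of direction 4. By (1), on each of these four axes the interval of $v$ contains that of the corresponding $u_0$. The footprints of two conflicting vertices contain a common $D_i$. Such vertices can therefore be separated only in the remaining coordinate, which is the axis of the rod of direction 5. The intervals in this coordinate satisfy condition 1 of a schedule.

Finally, let $f$ be the finger of an item vertex of index $j\le N-5$. Its two quadruples and (1) give, in the same coordinate,
$$u_{-(N-2)}<u_{-j-1}<f<u_{j+1}<u_{N-2}.$$
The wall $s_0$ meets $u_{-(N-2)}$, and $s_m$ meets $u_{N-2}$. The item vertex meets $f$ and avoids both walls, so it lies between them. This is condition 2. ∎

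Lemmas 7, 9 and 10 complete the proof of **Theorem B**.

## 6 Track Layouts

Fix $t\ge12$. Call the numbers $2,5,8,11$ *main*, and the other elements of $\{1,\dots,t\}$ *auxiliary*. Take two disjoint cliques $L_1,\dots,L_t$ and $R_1,\dots,R_t$. Add the *diagonal* $L_jR_i$ for all $j>i$, unless $i$ and $j$ are both main. For a main number $i$, a further vertex has *color* $i$ if it is adjacent to $L_{i+1}$ and $R_{i-1}$.

**Lemma 11.** *In every $t$-track layout, after renumbering the tracks and possibly reversing all of them, $L_i$ and $R_i$ lie on track $i$ with $L_i<R_i$. Every vertex of color $i$ lies on track $i$ between them.*

*Proof.* Each clique uses every track. Since the cliques do not cross, they occur in the same order on all tracks. We may assume that the first clique comes first and that $L_i$ lies on track $i$. Then two diagonals cross if one leads from track $p$ to track $q$ and the other from track $q$ to track $p$.

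Suppose that $i$ is least such that $R_i$ lies on a track $j\ne i$. Then $j>i$ and $L_jR_i$ is not an edge, so $i$ and $j$ are main. The numbers $i+1$ and $i+2$ are auxiliary and smaller than $j$. By their diagonals and the choice of $i$, the vertices $R_{i+1}$ and $R_{i+2}$ lie on tracks in $\{i,i+1,i+2\}$. So one of them, $R_h$, lies on a track $h'\in\{i+1,i+2\}$. The diagonals $L_jR_h$ and $L_{h'}R_i$ cross, a contradiction.

Now let $v$ have color $i$ and lie on track $p$, where necessarily $p\ne i\pm1$. We have $L_p<v$, since otherwise $vR_{i-1}$ crosses $L_pL_{i-1}$. Likewise $v<R_p$, since otherwise $vL_{i+1}$ crosses $R_pR_{i+1}$. If $p>i+1$, then $vL_{i+1}$ crosses $L_pR_{i+1}$. If $p<i-1$, then $vR_{i-1}$ crosses $L_{i-1}R_p$. Hence $p=i$. ∎

*Proof of Theorem C.* A *spiral of length $\ell$* is a path
$$x_0\,y_0\,z_0\,x_1\,y_1\,z_1\cdots x_\ell$$
in which the vertices $x_h$, $y_h$ and $z_h$ have colors 2, 5 and 8. We add the following to the two cliques.

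- The *ruler* is a spiral of length $M=m(B+1)$, except that its ends are the existing vertices $x_0=L_2$ and $x_M=R_2$. Each inner $x_h$ with $h$ divisible by $B+1$ is a *wall* and gets a private neighbor of color 11. The walls split the other inner vertices $x_h$ into $m$ *bins* of $B$ vertices.
- An *item* of size $b$ is a spiral $x'_0y'_0z'_0\cdots x'_b$. For each $h<b$, a *connector* of color 11 is adjacent to $x'_h$ and $x'_{h+1}$.

Deleting the cliques leaves a caterpillar and chains of 5-cycles. So the pathwidth is at most $2t+2$.

Suppose that a packing exists. Put $L_i$ first and $R_i$ last on track $i$, and place the ruler in path order. For an item with offset $o$ in bin $j$, let $g=(j-1)(B+1)+o$. Place $x'_h$, $y'_h$ and $z'_h$ directly after $x_{g+h}$, $y_{g+h}$ and $z_{g+h}$, with the earlier item first if two items share a gap. Order track 11 according to the neighbors on track 2.

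Any two of the tracks 2, 5 and 8 are then joined by parallel edges. The intervals spanned by the connectors on track 2 have disjoint interiors and contain no wall, so tracks 2 and 11 have no crossing. The clique edges join first vertices or last vertices and cross nothing. Between any other two tracks, all remaining edges share an end. So we have a $t$-track layout.

Conversely, take a $t$-track layout as in Lemma 11. Two disjoint edges between the same tracks have the same order at both ends. Applying this three times along the ruler shows that $x_g<x_{g+1}$ implies $x_{g+1}<x_{g+2}$. Hence $x_0<\dots<x_M$. In the same way, $x_g<x'_h$ implies $x_{g+1}<x'_{h+1}$ for consecutive vertices $x'_h,x'_{h+1}$ of an item on track 2. Choosing the largest such $g$ gives
$$x'_h<x_{g+1}<x'_{h+1}.$$
Thus every connector spans an inner ruler vertex on track 2.

A vertex strictly inside the span of a connector has no neighbor on track 11, since such an edge would cross an edge of the connector. Consequently no connector spans a wall, and the spans of different connectors have disjoint interiors. An item of size $b$ therefore spans at least $b$ vertices of a single bin, and no vertex is spanned by two items. This gives a packing. ∎

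## 7 Barriers for Strengthening the Results

For stack layouts, Theorem A completes the classification with respect to pathwidth and feedback vertex number.

**Corollary 12.** *Fix positive integers $k$ and $p$, and consider the problem of deciding whether the stack number is at most $k$.*

1. *On graphs of pathwidth at most $p$, it is NP-complete if $p>k\ge3$, and polynomial otherwise.*
2. *On graphs of feedback vertex number at most $p$, it is NP-complete if $p\ge k\ge3$, and polynomial otherwise.*

*Proof.* Hardness is Theorem A. The case $k=1$ is outerplanarity, and the case $k=2$ is polynomial for bounded treewidth [4]. Every graph of pathwidth at most $k$ has a $k$-page layout [18]. So does every graph with a feedback vertex set of size at most $k-1$: use one page for the forest and one for each remaining vertex. ∎

Unless P = NP, Fact 1 shows that pathwidth cannot be replaced by treedepth in any of our theorems. By the approximation algorithm of [8], the gap of one in Theorem B cannot be enlarged.

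Some cases remain open. Graphs of treewidth at most $k-1$ have $k$-page layouts [13], so for $k\ge3$ pages the only unresolved treewidth is $k$ itself. Our results also do not cover boxicity two, or track layouts with three to eleven tracks.

## References

1. A. Adiga, R. Chitnis, S. Saurabh. Parameterized algorithms for boxicity. *ISAAC*, 2010.
2. C. Àlvarez, J. Díaz, M. Serna. The hardness of intervalizing four colored caterpillars. *Discrete Mathematics* 235, 2001.
3. M. J. Bannister, W. E. Devanny, V. Dujmović, D. Eppstein, D. R. Wood. Track layouts, layered path decompositions, and leveled planarity. *Algorithmica* 81, 2019.
4. M. J. Bannister, D. Eppstein. Crossing minimization for 1-page and 2-page drawings of graphs with bounded treewidth. *Journal of Graph Algorithms and Applications* 22, 2018.
5. M. A. Bekos et al. Work on recognizing outerplanar graphs of queue number one, 2026. Cited as reported in [11].
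6. S. Bhore, R. Ganian, F. Montecchiani, M. Nöllenburg. Parameterized algorithms for book embedding problems. *Journal of Graph Algorithms and Applications* 24, 2020.
7. H. L. Bodlaender, B. de Fluiter. On intervalizing $k$-colored graphs for DNA physical mapping. *Discrete Applied Mathematics* 71, 1996.
8. H. Bruhn, M. Chopin, F. Joos, O. Schaudt. Structural parameterizations for boxicity. *Algorithmica* 74, 2016.
9. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Information and Computation* 85, 1990.
10. T. Depian, S. D. Fink, R. Ganian, V. Surianarayanan. Linear layouts revisited: Stacks, queues, and exact algorithms. *ESA*, 2025.
11. T. Depian, R. Ganian, J. Greilhuber, M. Gründel, S. Wietheger. A uniform algorithm for Strict NP on bounded-treedepth graphs. arXiv:2610.06561, 2026.
12. V. Dujmović, D. R. Wood. Graph treewidth and geometric thickness parameters. *Discrete & Computational Geometry* 37, 2007.
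13. J. L. Ganley, L. S. Heath. The pagenumber of $k$-trees is $O(k)$. *Discrete Applied Mathematics* 109, 2001.
14. R. Ganian, F. Montecchiani, M. Nöllenburg, M. Zehavi. Parameterized complexity in graph drawing. *Dagstuhl Reports* 11, 2021.
15. R. Ganian, H. Müller, S. Ordyniak, G. Paesani, M. Rychlicki. A tight subexponential-time algorithm for two-page book embedding. *ICALP*, 2024.
16. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
17. F. S. Roberts. On the boxicity and cubicity of a graph. In *Recent Progress in Combinatorics*, Academic Press, 1969.
18. M. Togasaki, K. Yamazaki. Pagenumber of pathwidth-$k$ graphs and strong pathwidth-$k$ graphs. *Discrete Mathematics* 259, 2002.
19. A. Wigderson. The complexity of the Hamiltonian circuit problem for maximal planar graphs. Technical report, Princeton University, 1982.
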